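# A short proof that hyper-Kähler twistor families have unbounded complex moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** LeBrun proved that if $X$ is a simply connected compact hyper-Kähler manifold, then $X\times S^2$ carries holomorphic families, of arbitrarily large dimension, of pairwise non-biholomorphic complex structures. We give a shorter and more elementary proof. One consequence of Stokes' theorem, applied twice, replaces both the deformation theory and the line-bundle arguments of the original.

## 1. Introduction

Let $\mathfrak M(M)$ denote the space of complex structures on a compact smooth manifold $M$, modulo diffeomorphisms. We prove the following.

**Theorem.** *Let $X$ be a compact connected hyper-Kähler manifold of positive dimension. For every $N\ge 1$ there is a proper holomorphic submersion $\mathcal Y\to\mathbb C^N$ whose fibres are diffeomorphic to $X\times S^2$ and pairwise non-biholomorphic.*

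Restricting to the unit polydisk $D^N$ gives the main theorem of LeBrun [L2]: for simply connected $X$ and every $N$, there is a holomorphic embedding $D^N\hookrightarrow\mathfrak M(X\times S^2)$. Here, as in [L2], a holomorphic embedding means an injection induced by a holomorphic family.

**Previous work.** LeBrun's examples are pull-backs of the twistor fibration $Z\to\mathbb P^1$ by rational maps $f:\mathbb P^1\to\mathbb P^1$, a construction he had used for K3 surfaces in [L1]. He distinguishes them by two separate arguments.

1. He recovers the fibration from the complex manifold $f^*Z$. For this he computes the canonical bundle of $f^*Z$ from that of $Z$ and the ramification formula. He then shows by sheaf cohomology that a certain root of its dual is unique, and identifies the sections of this root.
2. He recovers the critical points of $f$ from the fibration. For this he computes the Kodaira–Spencer class of the twistor family in Dolbeault cohomology and proves that it is nonzero. He then reads off the vanishing orders of the Kodaira–Spencer map of the pull-back.

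I know of no simpler proof in the literature. In related work, Catanese [C] studied deformations of the Blanchard–Calabi complex structures on products of a curve and a torus. Brecan, Kirschner and Schwald [BKS] determined the local deformation spaces of families of irreducible hyper-Kähler manifolds over $\mathbb P^1$ whose period map is an embedding; see also [GS]. Their methods include the local Torelli theorem and Kodaira's stability theorem.

**What is new.** We keep LeBrun's construction and replace both arguments by one fact:

> Homotopic nonconstant maps from $X$ to a Kähler manifold cannot be holomorphic for two different complex structures of the twistor sphere.

With target $\mathbb P^1$, this recovers the fibration. With target $X$, it recovers the fibres of $f$. The proof uses no Kodaira–Spencer theory, no sheaf or Dolbeault cohomology, and no line bundles. It also does not need $X$ to be simply connected.

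The fact rests on Lichnerowicz's observation [Li] that the energy of a holomorphic map between compact Kähler manifolds is a cohomological quantity. It is close in spirit to Fujiki's theorem that a general twistor fibre contains no divisors (see [P, §1] for an account). We prove it directly. The contribution of this note is that it suffices for the whole theorem.

## 2. The manifolds

Let $J_1,J_2,J_3$ be the parallel orthogonal complex structures of $X$, satisfying the quaternion relations. For $p\in S^2\subset\mathbb R^3$ put
$$J_p=p_1J_1+p_2J_2+p_3J_3,\qquad \omega_p=\langle J_p\,\cdot\,,\cdot\,\rangle=p_1\omega_1+p_2\omega_2+p_3\omega_3 .$$
Then $X_p=(X,J_p)$ is a Kähler manifold with parallel Kähler form $\omega_p$, and $J_pJ_r=-J_rJ_p$ whenever $r\perp p$.

The only result we quote is the classical existence of the twistor space, which is also the starting point of [L2].

**Twistor space** ([S], [HKLR, §3]). *For a suitable stereographic identification $S^2=\mathbb P^1$, the almost complex structure on $Z=X\times\mathbb P^1$ given at $(x,p)$ by $J_p\oplus J_{\mathbb P^1}$ is integrable.*

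Let $B$ be a complex manifold and $f:B\to\mathbb P^1$ a holomorphic map. Let $Z_f$ be $X\times B$ with the almost complex structure given at $(x,t)$ by $J_{f(t)}\oplus J_B$. This structure is integrable, because $(x,t)\mapsto((x,f(t)),t)$ is an embedding into $Z\times B$ with complex-linear differential.

By definition, the projection $Z_f\to B$ is holomorphic, its fibre over $t$ is $X_{f(t)}$, and each section $t\mapsto(x,t)$ is holomorphic.

## 3. The lemma

**Lemma.** *Let $Y$ be a Kähler manifold. Let $u:X_p\to Y$ and $v:X_q\to Y$ be holomorphic maps that are homotopic as smooth maps $X\to Y$. If $u$ is nonconstant, then $p=q$.*

*Proof.* Let $\kappa$ be the Kähler form of $Y$. Since $\omega_r$ is linear in $r$, there is a vector $V(u)\in\mathbb R^3$ such that
$$V(u)\cdot r=\int_X u^*\kappa\wedge *\omega_r=\int_X\langle u^*\kappa,\omega_r\rangle\,d\mathrm{vol}\qquad\text{for all }r\in S^2 .$$
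The form $*\omega_r$ is parallel, hence closed. By Stokes' theorem, $V(u)$ therefore depends only on the homotopy class of $u$.

If $r\perp p$, the orthogonal map $J_p$ preserves $u^*\kappa$, because $u$ is holomorphic. It changes the sign of $\omega_r$, because it anticommutes with $J_r$. Hence $\langle u^*\kappa,\omega_r\rangle=0$ at every point.

If $r=p$, then in an orthonormal frame $(e_i)$ we have
$$\langle u^*\kappa,\omega_p\rangle=\tfrac12\sum_i u^*\kappa(e_i,J_pe_i)=\tfrac12\sum_i\kappa\big(du(e_i),J_Y\,du(e_i)\big)=\tfrac12|du|^2 .$$

Thus $V(u)=E(u)\,p$, where $E(u)=\frac12\int_X|du|^2\,d\mathrm{vol}>0$. Likewise $V(v)=E(v)\,q$ with $E(v)\ge0$. Since $V(u)=V(v)$ and $p,q$ are unit vectors, $p=q$. ∎

## 4. The manifold $Z_f$ determines the fibres of $f$

**Proposition.** *Let $f,g:\mathbb P^1\to\mathbb P^1$ be nonconstant holomorphic maps. If $Z_f$ and $Z_g$ are biholomorphic, there is a Möbius transformation $\mu$ such that, for all $s,t\in\mathbb P^1$,*
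$$f(s)=f(t)\iff g(\mu(s))=g(\mu(t)).$$
*In other words, $\mu$ carries the fibres of $f$ onto the fibres of $g$.*

*Proof.* Write a biholomorphism $F:Z_f\to Z_g$ as
$$F(x,t)=(\phi_t(x),\psi_t(x)).$$
Since $\mathbb P^1$ is connected, the maps $\phi_t:X\to X$ are all homotopic to one another, and so are the maps $\psi_t:X\to\mathbb P^1$.

Each $\psi_t:X_{f(t)}\to\mathbb P^1$ is holomorphic. Given $t$, choose $s$ with $f(s)\ne f(t)$. The Lemma, applied to $\psi_t$ and $\psi_s$, shows that $\psi_t$ is constant. Call its value $\mu(t)$. Restricting $F$ to a section $\{x\}\times\mathbb P^1$ shows that $\mu$ is holomorphic. The same argument for $F^{-1}$ supplies an inverse of $\mu$. So $\mu$ is a Möbius transformation, and each
$$\phi_t:X_{f(t)}\longrightarrow X_{g(\mu(t))}$$
is a biholomorphism.

Suppose that $g(\mu(s))=g(\mu(t))=r$. Then $\phi_s:X_{f(s)}\to X_r$ and $\phi_t:X_{f(t)}\to X_r$ are homotopic nonconstant holomorphic maps into the same Kähler manifold. The Lemma gives $f(s)=f(t)$. The converse follows by applying this to $F^{-1}$. ∎

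## 5. Proof of the Theorem

Put $d=N+4$. For $a\in\mathbb C^N$ let
$$f_a(t)=t^d+t^{d-2}+t^{d-3}+\sum_{j=1}^{N}a_jt^j,\qquad f_a(\infty)=\infty .$$
Since these polynomials are monic of fixed degree, $\Phi(t,a)=f_a(t)$ is a holomorphic map $\mathbb P^1\times\mathbb C^N\to\mathbb P^1$. Let $\mathcal Y=Z_\Phi$. Its underlying smooth manifold is $X\times\mathbb P^1\times\mathbb C^N$. The projection $\mathcal Y\to\mathbb C^N$ is a proper holomorphic submersion, and its fibre over $a$ is $Z_{f_a}$, which is diffeomorphic to $X\times S^2$.

Suppose that $Z_{f_a}$ and $Z_{f_b}$ are biholomorphic. By the Proposition, some Möbius transformation $\mu$ carries the fibres of $f_a$ onto those of $f_b$. We must show that $a=b$.

The only one-point fibre of $f_a$ is $\{\infty\}$. Indeed, a finite one-point fibre $\{c\}$ would give $f_a(t)-f_a(c)=(t-c)^d$. The coefficient of $t^{d-1}$ would force $c=0$, contradicting the coefficient of $t^{d-2}$. The same holds for $f_b$. Hence $\mu(\infty)=\infty$, so $\mu(t)=\alpha t+\beta$ with $\alpha\ne0$.

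The polynomial
$$f_b(\alpha t+\beta)-\alpha^d f_a(t)$$
has degree less than $d$ and is constant on each fibre of $f_a$ in $\mathbb C$. A regular fibre has $d$ distinct points, so this polynomial is constant.

Its coefficient of $t^{d-1}$ is $d\alpha^{d-1}\beta$, so $\beta=0$. The coefficients of $t^{d-2}$ and $t^{d-3}$ then give $\alpha^{d-2}=\alpha^d=\alpha^{d-3}$, so $\alpha=1$. Thus $f_b-f_a=\sum_{j=1}^N(b_j-a_j)t^j$ is constant, and $a=b$. ∎

**Remark.** The Proposition also contains the second theorem of [L2]: up to a Möbius transformation, the complex manifold $Z_f$ determines the critical points of $f$ with their multiplicities. The local degree of $f$ at $t$ is the largest $m$ such that every neighbourhood of $t$ contains $m$ distinct points of a single fibre. It is therefore preserved by any $\mu$ that carries fibres onto fibres.
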